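\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=3.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PD}{\mathit{PD}(\mathcal{B})}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sign}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[A Short Proof of Restricted Trek Separation]{A Short Proof of
  Restricted Trek Separation in Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Covariance matrix, generic rank, graphical model, mixed
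  graph, trek separation}

\begin{document}

\begin{abstract}
  In a linear structural equation model, covariances are sums over
  certain paths in a mixed graph, called treks.  Drton, Robeva and
  Weihs considered the matrices that arise when the two sides of a
  trek are confined to given sets of vertices.  Their restricted trek
  separation theorem identifies the generic rank of such a matrix with
  the size of a smallest separator and expands its minors in trek
  systems.  The known proof of the rank formula treats directed graphs
  by determinant expansions and Menger's theorem.  It then subdivides
  the bidirected edges and shows that neither ranks nor separators are
  affected.  In this paper, we give a short and self-contained proof
  that needs none of these steps.  We read a separator off the row
  space of the matrix, and we bound its size by differentiating one
  linear relation.  The rank formula for graphs with directed cycles
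  follows in the same way.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $G=(V,\D,\mathcal{B})$ be a mixed graph, with directed edges $\D$
and bidirected edges $\mathcal{B}$.  In the Gaussian graphical model
given by $G$, a random vector $X=(X_i:i\in V)$ solves linear equations
$X=\Lambda^TX+\epsilon$.  The directed edges indicate which
coefficients in $\Lambda$ may be nonzero, and the bidirected edges
indicate which of the Gaussian errors $\epsilon_i$ may be correlated.
If $\Omega$ is the covariance matrix of $\epsilon$, then that of $X$ is
\[
  \Sigma\;=\;(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
\]
To test such a model, or to identify its parameters, one would like to
read polynomial relations among the entries of $\Sigma$ off the graph.

For subdeterminants, this was achieved by Sullivant, Talaska and
Draisma \cite{STD}.  They showed that the generic rank of a submatrix
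$\Sigma_{A,B}$ is the least number of vertices needed to block all
treks between $A$ and $B$, where each vertex blocks on a specified
side.  Other relations, such as the Verma constraint, are not
subdeterminants of $\Sigma$.  Drton, Robeva and Weihs \cite{DRW} wrote
many of them as nested determinants and explained their vanishing by
the separation of \emph{restricted} treks, whose left and right sides
have to stay in given sets $P$ and $Q$.

\begin{figure}[t]
  \centering
  \tikzset{
    v/.style={circle, draw, inner sep=0.5mm, minimum size=0.65cm,
      fill=gray!20},
    every path/.style={thick}
  }
  \scalebox{0.85}{
    (a)\;
    \begin{tikzpicture}
      \node[v] (1) at (0,0) {$1$};
      \node[v] (2) at (1.8,0) {$2$};
      \node[v] (3) at (3.6,0) {$3$};
      \node[v] (4) at (5.4,0) {$4$};
      \draw[blue,-latex] (1) to (2);
      \draw[blue,-latex] (2) to (3);
      \draw[blue,-latex] (3) to (4);
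      \draw[blue,-latex] (1) to[bend right] (3);
      \draw[red,latex-latex] (2) to[bend left] (4);
    \end{tikzpicture}
    \qquad (b)\;
    \begin{tikzpicture}
      \node[v] (p2) at (0,1.9) {$2'$};
      \node[v] (p4) at (4.2,1.9) {$4'$};
      \node[v] (2) at (0,0) {$2$};
      \node[v] (3) at (2.1,0) {$3$};
      \node[v] (4) at (4.2,0) {$4$};
      \draw[-latex] (p2) -- node[left] {$\omega_{22}$} (2);
      \draw[-latex] (p4) -- node[right] {$\omega_{44}$} (4);
      \draw[red,-latex] (p2) -- node[pos=0.2,above] {$\omega_{24}$} (4);
      \draw[red,-latex] (p4) -- node[pos=0.2,above] {$\omega_{24}$} (2);
      \draw[blue,-latex] (2) -- node[below] {$\lambda_{23}$} (3);
      \draw[blue,-latex] (3) -- node[below] {$\lambda_{34}$} (4);
    \end{tikzpicture}
  }
  \caption{(a) The Verma graph.  (b) Its flow graph for $P=\{2,4\}$
    and $Q=\{2,3,4\}$, as defined in Section~\ref{sec:flow}.}
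  \label{fig:verma}
\end{figure}

\begin{example}
  \label{ex:verma}
  Following \cite{DRW}, take the graph in Figure~\ref{fig:verma}(a)
  with $P=\{2,4\}$ and $Q=\{2,3,4\}$.  Summing over the restricted
  treks from $A=\{2,4\}$ to $B=\{2,3\}$ gives the matrix
  \[
    \begin{pmatrix}
      \omega_{22} & \omega_{22}\lambda_{23}\\
      \omega_{24} & \omega_{24}\lambda_{23}
    \end{pmatrix}.
  \]
  Each of these treks has vertex $2$ on its right side, and the matrix
  has rank one.  This drop in rank accounts for the Verma constraint
  \cite[Example~5.5]{DRW}.
\end{example}

The general result behind this example is the restricted trek
separation theorem \cite[Theorem~4.4]{DRW}, which we restate as
Theorem~\ref{thm:main}.  It consists of a rank formula and a
determinant expansion, and nearly all of the work goes into the
former.  The proof in \cite[Appendix~A]{DRW} follows \cite{STD}; see
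also the review \cite[Section~11]{D}.  For graphs without bidirected
edges, it combines the Cauchy--Binet formula, the
Lindstr\"om--Gessel--Viennot lemma \cite{L,GV} and Menger's theorem.
Each bidirected edge is then replaced by a new common parent of its
endpoints.  As this changes both the model and the graph, one has to
compare the Zariski closures of two sets of matrices and to move
separators off the new vertices.

A more direct approach suggests itself.  Treks are directed paths in a
graph made of two copies of $G$.  This construction appears for
directed graphs in \cite{STD,DST} and for mixed graphs in
\cite[Section~3]{W}.  If its edges had independent weights, then the
rank formula would be the well-known one for generic path matrices;
see, e.g., \cite{L,HGB}.  However, the two copies carry the same
parameters, so different systems of disjoint paths may contribute the
same monomial to a minor.  Draisma, Sullivant and Talaska \cite{DST}
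show that such terms do not cancel, by subdividing bidirected edges and
analyzing what they call up-down cycles.  A related nonvanishing
criterion, for block matrices built from subgraphs, is given in
\cite{SD}.

In this paper, we prove the rank formula without considering systems
of paths at all.  We take the vertices of the doubled graph whose rows
in the path matrix are spanned by the rows of $A$.  The boundary of
this set is a separator, and a single differentiation shows that its
rows are linearly independent (Lemma~\ref{lem:key}).  The repeated
parameters cause no harm because each error variance $\omega_{jj}$
occurs only once.

Two ingredients of this argument have precedents in other settings.
The boundary is what Albrecht \cite[proof of Lemma~2.2.6]{A} calls the
barrier of a flat, in the theory of strict gammoids that goes back to
Mason \cite{M}.  The differentiation is an instance of the principle,
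familiar from the work of Flanders \cite{F}, that at a point of maximal
rank the derivative of a family of matrices maps the kernel into the
image.  More broadly, linear algebra has long been used to prove
min-max theorems; see \cite{E} and, for recent work, \cite{We}.  What
we have not found in the literature is the proof of
Lemma~\ref{lem:key} that results from combining these ideas, and in
particular its use of the error variances.

We fix notation in Section~\ref{sec:background} and state the theorem
in Section~\ref{sec:restricted}.  Section~\ref{sec:proof} contains the
complete proof, which assumes only elementary linear algebra.  In
Section~\ref{sec:beyond}, we note that the rank formula extends to
graphs with cycles.  Section~\ref{sec:discussion} compares the proof
with the earlier ones.

\section{Background}
\label{sec:background}

\subsection{Structural equation models}

A \emph{mixed graph} $G=(V,\D,\mathcal{B})$ has a finite vertex set
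$V$, a set $\D$ of ordered pairs $i\to j$, and a set $\mathcal{B}$ of
unordered pairs $i\bi j$, always with $i\neq j$.  It is \emph{acyclic}
if the edges in $\D$ form no directed cycle.  We write $\mathbb{R}^\D$
for the real $V\times V$ matrices $\Lambda=(\lambda_{ij})$ that vanish
outside $\D$, and $\PD$ for the positive definite matrices
$\Omega=(\omega_{ij})$ whose off-diagonal entries vanish outside
$\mathcal{B}$.

The \emph{parameters} of the model are $\lambda_{ij}$ for
$i\to j\in\D$, $\omega_{ij}=\omega_{ji}$ for $i\bi j\in\mathcal{B}$,
and $\omega_{jj}$ for $j\in V$.  In these coordinates,
$\mathbb{R}^\D\times\PD$ is a nonempty open subset of a Euclidean
space.  A statement holds \emph{generically} if it holds outside the
zero set of some nonzero polynomial in the parameters.

\subsection{Treks and trek systems}

\begin{definition}
  A \emph{trek} $\tau$ from $a$ to $b$ is an ordered pair of directed
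  paths
  \[
    i_1\to\dots\to i_\ell=a,\qquad j_1\to\dots\to j_r=b,\qquad
    \ell,r\ge1,
  \]
  such that $i_1=j_1$ or $i_1\bi j_1\in\mathcal{B}$.  Its \emph{left
    side} is $\{i_1,\dots,i_\ell\}$, its \emph{right side} is
  $\{j_1,\dots,j_r\}$, and its \emph{monomial} is
  \[
    \sigma(\tau)\;=\;\lambda_{i_1i_2}\cdots\lambda_{i_{\ell-1}i_\ell}
    \cdot\omega_{i_1j_1}\cdot
    \lambda_{j_1j_2}\cdots\lambda_{j_{r-1}j_r}.
  \]
\end{definition}

As in \cite{STD} and \cite[Appendix~A]{DRW}, a top vertex $i_1=j_1$
belongs to both sides.

Given ordered sets $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$, a
\emph{trek system} $\mathcal{T}$ from $A$ to $B$ consists of a
permutation $\pi$ and, for each $i$, a trek from $a_i$ to
$b_{\pi(i)}$.  We put $(-1)^\mathcal{T}=\sgn(\pi)$.  The system has
\emph{no sided intersection} if its left sides are pairwise disjoint
and so are its right sides.

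\section{Restricted trek separation}
\label{sec:restricted}

\begin{definition}[\cite{DRW}]
  Let $P,Q\subseteq V$.  A trek is \emph{$(P,Q)$-restricted} if $P$
  contains its left side and $Q$ contains its right side.  A pair
  $(S_L,S_R)$ of subsets of $V$ is a \emph{$(P,Q)$-restricted trek
    separator} of $A$ and $B$ if for each such trek from a vertex of
  $A$ to a vertex of $B$, the left side meets $S_L$ or the right side
  meets $S_R$.
\end{definition}

In Example~\ref{ex:verma}, the pair $(\emptyset,\{2\})$ is such a
separator.  We can now state the theorem.  The case $P=Q=V$ is ordinary
trek separation.

\begin{theorem}[{\cite[Theorem~4.4]{DRW}}]
  \label{thm:main}
  Suppose $G=(V,\D,\mathcal{B})$ is an acyclic mixed graph, and fix
  sets $A\subseteq P\subseteq V$ and $B\subseteq Q\subseteq V$.  For
  $\Lambda\in\mathbb{R}^\D$ and $\Omega\in\PD$, put
  \[
    \Sigma^{(P,Q)}\;=\;\left[(I-\Lambda)_{P,P}\right]^{-T}
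    \Omega_{P,Q}\left[(I-\Lambda)_{Q,Q}\right]^{-1}.
  \]
  \begin{enumerate}
  \item[(i)] Let $m$ be the minimum of $|S_L|+|S_R|$ over all
    $(P,Q)$-restricted trek separators $(S_L,S_R)$ of $A$ and $B$.
    Then $\Sigma^{(P,Q)}_{A,B}$ always has rank at most $m$, and
    generically it has rank $m$.
  \item[(ii)] If $|A|=|B|$, then
    \[
      \det\Sigma^{(P,Q)}_{A,B}\;=\;\sum_{\mathcal{T}}(-1)^\mathcal{T}
      \prod_{\tau\in\mathcal{T}}\sigma(\tau),
    \]
    where $\mathcal{T}$ ranges over the systems of $(P,Q)$-restricted
    treks from $A$ to $B$ with no sided intersection.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The application to nested determinants in \cite[Theorem~5.3 and
  Corollary~5.6]{DRW} is a direct consequence.  The hypotheses there
  say that a matrix $M$ of minors of $\Sigma$ has entries
  $M_{ij}=\alpha_i\beta_jN_{ij}$, where all $\alpha_i$, all $\beta_j$
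  and $\det N$ are sums of the form in~(ii).  Hence
  $\det M=\prod_i\alpha_i\cdot\prod_j\beta_j\cdot\det N$, and
  Theorem~\ref{thm:main} decides whether one of the factors is the
  zero polynomial.
\end{remark}

\section{Path matrices and separators}
\label{sec:proof}

\subsection{The flow graph}
\label{sec:flow}

We use the flow graph of \cite[Section~3]{W}, restricted to $P$ and
$Q$.  Take a new copy $i'$ of each $i\in P$, and write
$C'=\{i':i\in C\}$ for $C\subseteq P$.  Let $\Gamma$ be the directed
graph on $P'\cup Q$ that has each of the following weighted edges,
provided both endpoints are in $P'\cup Q$:
\[
  \begin{array}{lll}
    j'\to i'\ \text{ and }\ i\to j, &\text{of weight }\lambda_{ij},
    &\text{for } i\to j\in\D;\\[2pt]
    j'\to i\ \text{ and }\ i'\to j, &\text{of weight }\omega_{ij},
    &\text{for } i\bi j\in\mathcal{B};\\[2pt]
    j'\to j, &\text{of weight }\omega_{jj}, &\text{for } j\in V.
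  \end{array}
\]
Figure~\ref{fig:verma}(b) shows an example.  One sees from this list:
\begin{enumerate}
\item[$(\ast)$] If two distinct edges have the same weight, then for
  some $j\in P\cap Q$ one of them starts at $j'$ and the other ends at
  $j$.  The edge $j'\to j$ is then present, and it shares its weight
  with no other edge.
\end{enumerate}

The weighted adjacency matrix of $\Gamma$ is
\[
  W\;=\;\begin{pmatrix}(\Lambda_{P,P})^T&\Omega_{P,Q}\\
    0&\Lambda_{Q,Q}\end{pmatrix}.
\]
Since $G$ is acyclic, so is $\Gamma$.  Thus
$H=(I-W)^{-1}=I+W+W^2+\cdots$ is a finite sum, and $H_{xy}$ is the total
weight of the paths from $x$ to $y$.  Here paths are directed and may
have length zero, and the weight of a path is the product of its edge
weights.  Inverting the block triangular matrix $I-W$ gives
\[
  H_{A',B}\;=\;\Sigma^{(P,Q)}_{A,B}.
\]

A path from $P'$ to $Q$ has the form
$i_\ell'\to\dots\to i_1'\to j_1\to\dots\to j_r$.  It is therefore the
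same thing as a $(P,Q)$-restricted trek $\tau$, with the left side
primed, and its weight is $\sigma(\tau)$.  Systems with no sided
intersection become systems of vertex-disjoint paths.  Call
$S\subseteq P'\cup Q$ a \emph{cut} if every path from $A'$ to $B$ has a
vertex in $S$, possibly an endpoint.  Then $(S_L,S_R)$ is a separator
if and only if $(S_L\cap P)'\cup(S_R\cap Q)$ is a cut.  So $m$ is the
smallest size of a cut.

\subsection{Proof of Theorem~\ref{thm:main}(i)}
\label{sec:rank}

Regard the parameters as indeterminates, and let $\F$ be the field of
real rational functions in them.  For a vertex $x$ of $\Gamma$, let
$h_x=(H_{xb})_{b\in B}\in\F^B$.  Define
\begin{align*}
  L&\;=\;\spn_\F\{h_x:x\in A'\},\\
  Z&\;=\;\{x\in P'\cup Q:h_x\in L\},\\
  S&\;=\;\{x\in Z: x\in B,\text{ or $\Gamma$ has an edge $x\to y$ with }
  y\notin Z\}.
\end{align*}

\begin{lemma}
  \label{lem:key}
  The set $S$ is a cut, and the vectors $h_s$, $s\in S$, are linearly
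  independent over $\F$.
\end{lemma}

\begin{proof}
  A path from $A'$ to $B$ starts in $Z$.  If we follow it for as long
  as it stays in $Z$, we stop at a vertex of $S$.  So $S$ is a cut.

  Suppose that $\sum_{s\in S}u_sh_s=0$ with $u_s\in\F$, and put
  $f_x=\sum_{s\in S}u_sH_{sx}$ for every vertex $x$.  The matrix
  $H_{S,S}$ is invertible, being unitriangular in a topological order
  of $\Gamma$.  To prove that all $u_s$ vanish, it thus suffices to
  show that $f_x=0$ for $x\in S$.  For $x\in B$, this is the assumed
  relation.  It remains to exclude edges $x\to y$ with $f_x\neq0$ and
  $y\notin Z$.  Call such an edge \emph{bad}; equivalently,
  $f_xh_y\notin L$.

  Let $\partial$ be the partial derivative with respect to a parameter
  $\theta$.  From $H=(I-W)^{-1}$ we get $\partial H=H(\partial W)H$,
  so $\partial h_s$ is the sum of $H_{sx}h_y$ over the edges $x\to y$
  of weight $\theta$.  Differentiating the relation
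  $\sum_su_sh_s=0$ therefore gives
  \[
    \sum_{x\to y\text{ of weight }\theta}f_xh_y
    \;=\;-\sum_{s\in S}(\partial u_s)\,h_s\;\in\;L.
  \]
  The sum on the left cannot have exactly one term outside $L$.  Hence
  \emph{every bad edge shares its weight with another bad edge}.

  Given two such edges, $(\ast)$ provides a $j$ such that one starts at
  $j'$ and the other ends at $j$.  As both are bad, $f_{j'}\neq0$ and
  $j\notin Z$.  Then the edge $j'\to j$ is bad, too, although it shares
  its weight with no other edge.  So there are no bad edges.
\end{proof}

The vectors in Lemma~\ref{lem:key} lie in $L$, the row space of
$H_{A',B}$, so $m\le|S|\le\dim L$.  Thus some $m\times m$ minor of
$H_{A',B}$ is a nonzero polynomial, and the rank is generically at
least $m$.

The upper bound is standard.  Let $C$ be a cut of size $m$.  For
$x\in A'$ and $c\in C$, let $K_{xc}$ be the total weight of the paths
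from $x$ to $c$ that meet $C$ only in their last vertex.  Splitting
each path from $A'$ to $B$ at its first vertex in $C$ gives
\begin{equation}
  \label{eq:factor}
  H_{A',B}\;=\;K\,H_{C,B}.
\end{equation}
So the rank is at most $m$ for all values of the parameters. \qed

\begin{example}
  In the setting of Example~\ref{ex:verma}, we read off
  Figure~\ref{fig:verma}(b) that
  \[
    h_2=(1,\lambda_{23}),\quad h_3=(0,1),\quad h_4=(0,0),\quad
    h_{2'}=\omega_{22}h_2,\quad h_{4'}=\omega_{24}h_2.
  \]
  Hence $L$ is spanned by $h_2$, and $Z=\{2',4',2,4\}$.  We find
  $S=\{2\}$, which is the separator $(\emptyset,\{2\})$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

This is the classical exchange of tails \cite{L,GV}, carried out in
$\Gamma$; compare \cite[Section~5]{DST}.  By the Leibniz formula,
$\det H_{A',B}$ is the sum of $\sgn(\pi)$ times the product of the path
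weights, taken over all permutations $\pi$ and all tuples
$(p_1,\dots,p_k)$ in which $p_i$ is a path from $a_i'$ to $b_{\pi(i)}$.

Fix an order of the vertices of $\Gamma$.  If the paths in a tuple are
not vertex-disjoint, let $x$ be the least vertex that is on more than
one of them.  Take the two paths through $x$ with the smallest indices,
and exchange their parts after $x$.  As $\Gamma$ is acyclic, neither
new path repeats a vertex.  The number of paths through each vertex is
unchanged, and so are the indices of the paths through $x$.  The
operation is thus an involution.  It preserves the product of the
weights and changes $\pi$ by a transposition, so these terms cancel in
pairs.  What remains is the sum over vertex-disjoint tuples, which by
Section~\ref{sec:flow} is the sum in~(ii). \qed

\section{Beyond acyclic graphs: directed cycles and restricted edges}
\label{sec:beyond}

Theorem~\ref{thm:main} is proved in \cite{DRW} for acyclic graphs only,
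and an extension to cycles is anticipated in Section~6.2 of that paper.
The argument of Section~\ref{sec:rank} gives this extension for the
rank formula.  It also allows one to forbid individual edges on either
side of a trek, a setting for which a sufficient condition for the
vanishing of a minor is given in \cite[Section~3]{W}.  In the presence
of cycles, the two paths of a trek may revisit vertices.

\begin{proposition}
  \label{prop:cycles}
  Let $G$ be any mixed graph, and let $A\subseteq P\subseteq V$ and
  $B\subseteq Q\subseteq V$.  Choose $\D_L\subseteq\D\cap(P\times P)$
  and $\D_R\subseteq\D\cap(Q\times Q)$.  Form $\Lambda_L$ and
  $\Lambda_R$ from $\Lambda_{P,P}$ and $\Lambda_{Q,Q}$ by setting the
  entries outside $\D_L$ and $\D_R$, respectively, to zero.  Then
  Theorem~\ref{thm:main}(i) holds for the matrix
  \[
    (I-\Lambda_L)^{-T}\,\Omega_{P,Q}\,(I-\Lambda_R)^{-1},
  \]
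  wherever it is defined, if separation refers to those
  $(P,Q)$-restricted treks whose left path has its edges in $\D_L$ and
  whose right path has its edges in $\D_R$.
\end{proposition}

The few changes needed in the proof are listed in
Appendix~\ref{app:cycles}.

\section{Discussion}
\label{sec:discussion}

\subsubsection*{Contributions}

The earlier proofs of the rank formula pass from ranks to trek systems
by expanding determinants, and from trek systems to separators by
Menger's theorem.  They handle bidirected edges through a second
graph.  Lemma~\ref{lem:key} passes from the rank to a separator in one
step, and it treats directed and bidirected edges alike.  As a result,
Theorem~\ref{thm:main}(i) requires no determinant expansion, no
min-max theorem and no subdivision.  Part~(ii) is logically
independent of~(i), and we claim no novelty for its proof.

\subsubsection*{Trek systems}

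The relevant case of Menger's theorem is now a consequence.  By~(i),
some $m\times m$ minor is nonzero, so by~(ii) there are $m$ restricted
treks from $A$ to $B$ with no sided intersection.  On the other hand,
our argument does not determine the coefficient of a given monomial in
a minor.  For this finer information we refer to \cite{DST}.

\appendix

\section{Proof of Proposition~\ref{prop:cycles}}
\label{app:cycles}

Define $\Gamma$ as in Section~\ref{sec:flow}, but keep an edge
$j'\to i'$ only if $i\to j\in\D_L$, and an edge $i\to j$ only if
$i\to j\in\D_R$.  No edge $j'\to j$ is deleted, so $(\ast)$ still
holds.  The polynomial
$\det(I-W)=\det(I-\Lambda_L)\det(I-\Lambda_R)$ has constant term one.
Hence $H=(I-W)^{-1}$ exists over $\F$, and its block $H_{P',Q}$ is the
matrix in the proposition.  The power series expansion of $H$ at the
origin is $I+W+W^2+\cdots$, which enumerates paths with repeated
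vertices allowed.

The proof of Lemma~\ref{lem:key} used acyclicity only to see that
$H_{S,S}$ is invertible over $\F$.  This remains true because $H_{S,S}$
is the identity matrix at the origin.  So some $m\times m$ minor of
$H_{A',B}$ is a nonzero rational function, and the rank is generically
at least $m$.  The factorization~\eqref{eq:factor} holds for formal
power series.  Thus all minors of order $m+1$ are zero as power series,
hence as rational functions, and they vanish wherever
$\det(I-W)\neq0$. \qed

\end{document}
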